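# Testing Mechanisms with Continuous Mediators and Treatments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon and Roth (2024) derive sharp testable implications of the hypothesis that a treatment $D$ affects an outcome $Y$ only through a mediator $M$, and sharp lower bounds on its violation. They require a binary treatment and a finitely supported mediator. We remove both requirements. For a binary treatment, their theorem extends to every mediator under every restriction on response types. For a monotone scalar mediator, we obtain sharp bounds and sharp testable implications in closed form, with no condition on the distribution of $Y$, $M$ or $D$. For monotone mediators of any dimension, we determine exactly which violations a statistical test can detect. The closed-form results extend in part to vector mediators with densities, and two examples show that they fail for general vector mediators.

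## 1 Introduction

Many proposed mechanisms are quantities, such as hours, earnings or test scores, and many treatments are doses. Suppose that a lottery determines the size of a transfer $D$, and a researcher conjectures that the transfer affects later health $Y$ only through savings $M$. Savings have a mass point at zero and are otherwise continuous. What does the conjecture imply for the data?

Kwon and Roth (2024, henceforth KR) call this conjecture the *sharp null of full mediation*. Their main result (Proposition 3.1 and Corollary 3.1 there) gives its sharp implications when $D$ is binary and $M$ has finite support. It also bounds the share of *always-takers*, whose mediator does not respond to treatment, who are nevertheless affected. KR leave continuous mediators and non-binary treatments as open problems. Subsequent work allows more treatment arms, but keeps both supports finite.

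This paper treats the two problems together. Section 2 extends KR's theorem to arbitrary mediators. Section 3 contains the main result, which covers any real-valued treatment and any scalar mediator that is monotone in it. The sharp null then has exactly three implications for each pair of treatment levels:

- the mediator distributions are stochastically ordered;
- KR's inequality holds at each mass point;
- the conditional outcome distributions agree almost everywhere on the set of non-atoms where the two mediator distribution functions touch.

When these fail, a single model attains our lower bounds on direct effects over all ranges of the treatment and mediator at once.

Section 4 shows that violations of the first two implications can be detected from a sample, whereas violations of the third alone cannot. It gives the corresponding characterization in every dimension. Section 5 considers identification with vector mediators.

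**Related literature.** Under the sharp null, $D$ is an instrument for $M$, so our results also concern tests of instrument validity (Balke and Pearl, 1997; Kitagawa, 2015; Sun, 2023). The closest work after KR is Kaido and Ponomarev (2025), who characterize general support restrictions with finitely many treatment and mediator values. Miranda (2026) also assumes finite supports, and writes the binary-treatment implications using the overlap of two densities, as we do. Coulibaly et al. (2024) treat a binary endogenous variable with a rich instrument.

Without monotonicity, Song et al. (2024) characterize the categorical model, and Gunsilius (2021) shows that an atomless mediator yields no restriction. D'Haultfœuille, Hoderlein and Sasaki (2024) compare outcome distributions at points where first-stage distributions cross, in a control function model. Our third implication is a version of their idea that does not require rank invariance.

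Mathematically, we construct a monotone process with given marginals. Kamae and Krengel (1978) do this for closed partial orders; see also Boubel and Juillet (2018), and Nutz and Wang (2022) for two marginals. The order induced by the sharp null is not closed, so their limiting arguments do not suffice here. Section 4 uses a duality theorem of Kellerer (1984) and a standard total-variation argument (Romano, 2004).

**Set-up and notation.** We observe $D$, with values in a Borel set $\mathcal D\subseteq\mathbb R$, and $X=(Y,M)\in\mathcal X=\mathbb R\times\mathbb R^p$. Fix a version $P_d$ of the law of $X$ given $D=d$. Let $\mu_d$ be its $M$-marginal, with distribution function $F_d$ when $p=1$.

A *model* consists of jointly measurable potential mediators $M_d$ and potential outcomes $Y(d,m)$, independent of $D$, such that
$$X_d:=(Y_d,M_d)\sim P_d\quad\text{for all }d\in\mathcal D,\qquad\text{where } Y_d:=Y(d,M_d).$$
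It is *monotone* if $M_s\preceq M_t$ almost surely whenever $s<t$, in the elementwise order. It satisfies the *sharp null* if $Y(d,m)$ does not depend on $d$. Since $P_d$ is determined only almost everywhere, we call the data *compatible* with a hypothesis if such a model exists on some $\mathcal D$ of probability one.

For $s<t$ and Borel $B\subseteq\mathbb R^p$, define
$$\nu_{st}(B)=\Pr(M_s=M_t\in B,\ Y_s\ne Y_t),\qquad \omega_{st}(B)=(P_s\wedge P_t)(\mathbb R\times B).$$
Here $P_s\wedge P_t$ is the largest measure below both laws. The unobserved $\nu_{st}$ measures affected always-takers, and the observed $\omega_{st}$ measures the overlap of the two arms. We write $(\cdot)_+$ for the positive part of a number or signed measure. To *glue* couplings of consecutive arms is to form the Markov chain with those transitions.

## 2 Special Case: Binary Treatment

Let $\mathcal D=\{0,1\}$, and let $\theta$ be the law of $(M_0,M_1)$. Its always-taker measure is $\kappa^\theta(B)=\theta\{(m,m):m\in B\}$. As in KR, the researcher may require $\theta\in R$ for any chosen set $R$. Let $\Theta_I$ be the set of couplings of $\mu_0$ and $\mu_1$ that lie in $R$.

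**Proposition 2.1.**

1. **(Lower bounds)** Every model satisfies $\nu_{01}\ge(\kappa^\theta-\omega_{01})_+$.
2. **(Sharpness)** For each $\theta\in\Theta_I$, some model with $(M_0,M_1)\sim\theta$ attains equality. In this model, $Y(0,m)\neq Y(1,m)$ only when $M_0=M_1=m$.

Hence the data are compatible with the sharp null and $\theta\in R$ if and only if $\kappa^\theta\le\omega_{01}$ for some $\theta\in\Theta_I$.

For finitely supported $M$ this is KR's result, and the proof adapts their construction. To make it explicit, we look for the smallest always-taker measure. We use arms $s<t$ for later reference.

Let $p=1$ and $F_t\le F_s$. Let $\mathcal A_{st}$ be the set of atoms of $\mu_s+\mu_t$, and define the *contact set*
$$C_{st}=\{m\notin\mathcal A_{st}:F_s(m)=F_t(m)\}.$$

**Lemma 2.1.** Under every monotone coupling $\theta$ of $\mu_s$ and $\mu_t$, almost surely $M_s=M_t$ whenever either lies in $C_{st}$. Moreover,
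$$\kappa^\theta(B)\ \ge\ \kappa_{st}(B):=\sum_{m\in B\cap\mathcal A_{st}}\big(F_t(m)-F_s(m-)\big)_++\mu_s(B\cap C_{st}).$$
The quantile coupling attains equality for all $B$.

Define $\beta_{st}=(\kappa_{st}-\omega_{st})_+$ and
$$\Delta_{st}(A,m)=P_t(A\times\{m\})-P_s(A\times\{m\}).$$
Let $TV_{st}(m)$ be the total variation distance between the laws of $Y$ given $M=m$ in the two arms. We have $\omega_{st}(\{m\})=\mu_t(\{m\})-\sup_A\Delta_{st}(A,m)$, and $\mu_s=\mu_t$ on $C_{st}$. Therefore
$$\beta_{st}(B)=\sum_{m\in B\cap\mathcal A_{st}}\Big(\sup_A\Delta_{st}(A,m)-\big[F_s(m-)-F_t(m-)\big]\Big)_++\int_{B\cap C_{st}}TV_{st}\,d\mu_s. \tag{1}$$
By Proposition 2.1 and Lemma 2.1, this is the sharp lower bound on $\nu_{st}(B)$ for two arms under monotonicity. The sum is KR's bound. The integral has no counterpart when $M$ is discrete.

## 3 Theory: General Case

Now let $\mathcal D$ be any Borel subset of $\mathbb R$, and keep $p=1$. We maintain the following condition, which is necessary and sufficient for a monotone model to exist.

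**Assumption 1.** $F_t\le F_s$ for all $s<t$ in $\mathcal D$.

With many treatment levels, an individual's outcome may change several times while her mediator stays fixed. Define
$$N_{st}(B)=\sup\sum_{j=1}^J\nu_{d_{j-1}d_j}(B),\qquad V_{st}(B)=\sup\sum_{j=1}^J\beta_{d_{j-1}d_j}(B),$$
where both suprema are over finite grids $s=d_0<\dots<d_J=t$ in $\mathcal D$. Thus $N_{st}(B)$ is the expected number of such changes, at mediator values in $B$, as treatment rises from $s$ to $t$. The quantity $V_{st}(B)$ depends only on the observed laws. Both may be infinite.

**Proposition 3.1.** Suppose that $p=1$ and Assumption 1 holds.

1. **(Lower bounds)** Every monotone model satisfies $\nu_{st}(B)\ge\beta_{st}(B)$ and $N_{st}(B)\ge V_{st}(B)$ for all $s<t$ and $B$.
2. **(Sharpness for a pair)** For each $s<t$, some monotone model on all of $\mathcal D$ has always-taker measure $\kappa_{st}$ for that pair and satisfies $\nu_{st}=\beta_{st}$.
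3. **(Simultaneous sharpness)** A single monotone model satisfies $N_{st}(B)=V_{st}(B)$ for all $s<t$ and all $B$. If every $\beta_{st}$ vanishes, this model can be chosen to satisfy the sharp null.

Together with (1), this gives the testable implications.

**Corollary 3.1 (Testable implications of the sharp null).** Let $p=1$. A monotone model satisfying the sharp null exists if and only if, for all $s<t$ in $\mathcal D$:

- (i) $F_t\le F_s$;
- (ii) $\sup_A\Delta_{st}(A,m)\le F_s(m-)-F_t(m-)$ at every atom $m$;
- (iii) $P_s$ and $P_t$ agree on $\mathbb R\times C_{st}$.

**Intuition.** The lower bounds count individuals who must stay in place. Sharpness requires that everyone else can be made to move. For finitely many arms, one can glue optimal couplings of neighboring arms. For a continuum of arms, limits of such chains are not enough, since small strict increases in $M$ may become ties in the limit, and ties constrain $Y$.

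To remove these ties, consider $n$ individuals who stay at values $m_1<\dots<m_n$, and one who passes all of them. Reassign the paths as in a relay. The mover stops at $m_1$, the individual at $m_1$ continues to $m_2$, and so on. No arm's distribution changes, nobody stays in place, and no new direct effect arises. Since one mover can displace arbitrarily many stayers, the change in the joint law can be made arbitrarily small. Baire's theorem then removes all unwanted ties at once.

**Remark 1 (Shares of always-takers).** For a mass point $m$ with $\kappa_{st}(\{m\})>0$, Proposition 2.1 and part 2 above give the sharp bound
$$\Pr(Y_s\neq Y_t\mid M_s=M_t=m)\ \ge\ \beta_{st}(\{m\})/\kappa_{st}(\{m\}).$$
Data from the other arms cannot improve it.

**Remark 2 (Rank invariance does not suffice).** The quantile coupling is optimal for each pair, but it cannot prove part 3. Take three arms. Let half of the population have mediator path $(1,1,1)$ and $Y\equiv0$, and the other half path $(0,1,2)$ and $Y\equiv1$. The sharp null holds. Under rank invariance, the paths would be $(0,1,1)$ and $(1,1,2)$. The null would then force $Y=0$ for everyone in the middle arm, contrary to the data.

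**Remark 3 (Instrumental variables).** Read $D$ as an instrument and $M$ as a treatment. Corollary 3.1 then gives the sharp implications of independence, exclusion and monotonicity in a known direction, for arbitrary real-valued instruments and treatments.

## 4 Inference

Which violations can be established from a sample? Here $p$ and the law of $D$ are arbitrary. Let $\mathcal H_0$ be the set of laws of $(X,D)$ that are compatible with monotonicity and the sharp null.

For $x=(y,m)$ and $x'=(y',m')$, write $x\sqsubseteq x'$ if either $x=x'$, or $m\preceq m'$ and $m\ne m'$. This is a partial order. A Borel set $U$ is an *upper set* if $x\in U$ and $x\sqsubseteq x'$ imply $x'\in U$. Monotonicity and the sharp null give $X_s\sqsubseteq X_t$ for $s<t$, and hence
$$P_s(U)\le P_t(U)\quad\text{for every upper set }U. \tag{2}$$

**Proposition 4.1.** Fix a law $P$ of $(X,D)$ and $\alpha\in(0,1)$. Consider tests based on $n$ i.i.d. observations that have level $\alpha$ over $\mathcal H_0$.

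1. **(No power)** If (2) holds for almost every pair $s<t$ drawn independently from the law of $D$, then every such test, for every $n$, rejects under $P$ with probability at most $\alpha$.
2. **(Consistency)** Otherwise, there is a sequence of such tests whose power against $P$ tends to one.

The tests in part 2 may depend on $P$.

**Remark 4 (Scalar mediators).** For $p=1$, the nontrivial upper sets have the form $\{M>m\}\cup\{M=m,\,Y\in A\}$. Passing to the complement of $A$ shows that (2) is equivalent to (i) and (ii) of Corollary 3.1. Condition (iii) therefore restricts the population but cannot be tested without further assumptions.

For example, let $D$ be binary, let $M$ be uniform and independent of $D$, and let $Y=D$. By (1), everyone is directly affected in every monotone model. Yet no valid test has nontrivial power.

**Remark 5 (Mediators with densities).** Suppose that each $\mu_d$ has a density on $\mathbb R^p$. An upper set differs from some $\mathbb R\times U'$, with $U'$ increasing, only over the boundary of $U'$. This boundary is Lebesgue null, since it meets each line parallel to $(1,\dots,1)$ at most once. So (2) reduces to stochastic dominance of the mediator, and the sharp null adds nothing detectable to monotonicity.

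## 5 Extension to Vector-Valued Mediators

For $p\ge2$, KR's setting already requires a linear program, because one cannot always minimize all always-taker shares together. With densities, one can.

**Proposition 5.1.** Let $\mathcal D=\{0,1\}$. Suppose that $\mu_0$ and $\mu_1$ have densities on $\mathbb R^p$ and admit a monotone coupling. There is a Borel set $C$, depending only on $(\mu_0,\mu_1)$, such that:

1. under every monotone coupling, almost surely $M_0=M_1$ whenever either lies in $C$;
2. some monotone coupling has no always-takers outside $C$.

Hence the sharp lower bound on $\nu_{01}(B)$ under monotonicity is $\int_{B\cap C}TV_{01}\,d\mu_0$. The data are compatible with monotonicity and the sharp null if and only if $P_0$ and $P_1$ agree on $\mathbb R\times C$.

By gluing, the last criterion applied to neighboring arms is also sharp for any finite $\mathcal D$.

It is natural to conjecture that Proposition 3.1 holds for all vector mediators, with $\beta_{st}$ defined as an infimum over two-arm models. This is false in two ways. In $\mathbb R^2$, let
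$$a=(0,0),\qquad b=(3,3),\qquad c=(0,3),\qquad L=[1,2]\times\{1\},$$
and let $\lambda$ be the uniform law on $L$. Both $c$ and $L$ lie between $a$ and $b$, but $c$ is incomparable with every point of $L$.

**Example 1 (A zero bound need not be attained).** Let $Y=D$, $\mu_0=(\delta_a+\delta_c+\lambda)/3$ and $\mu_1=(\delta_b+\delta_c+\lambda)/3$. Every always-taker is affected.

If nobody stays at $c$, all mass at $a$ must move to $c$. Then $L$ is coupled monotonically with itself, so everyone on $L$ stays. The sharp null is therefore incompatible with the data.

On the other hand, send mass $\varepsilon/3$ from $a$ to the first $\varepsilon$ of $L$. Shift the first $1-\varepsilon$ of $L$ by $\varepsilon$, and send its last $\varepsilon$ to $b$. Move mass $(1-\varepsilon)/3$ from $a$ to $c$, and the same mass from $c$ to $b$. Only $\varepsilon/3$ of the population stays, so the sharp lower bound is zero.

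**Example 2 (Finite sets of arms need not suffice).** Take arms $1,2,\dots,\infty$, embedded increasingly in $\mathbb R$ and each having positive probability. In each arm, half of the mass is uniform on $L$, with $Y=0$ in finite arms and $Y=1$ in arm $\infty$. The other half has $Y=0$ and consists of cohorts $k\ge1$ of mass $2^{-k-1}$. In arm $j$, cohort $k$ is at $a$ if $j<2k$, at $c$ if $j=2k$, and at $b$ if $j>2k$.

Every finite set of arms is compatible with monotonicity and the null. For finite arms this is immediate. Between arm $j$ and arm $\infty$, positive mass goes from $a$ to $b$, and part of it can displace everyone on $L$ as in Example 1. Now glue.

Consider, however, a monotone model on all arms. Between consecutive finite arms, either the mass at $a$ or the mass at $b$ is unchanged. So nobody enters $L$ or nobody leaves it. As the mass of $L$ is constant, neither happens, and everyone on $L$ stays in place. Since the mass at $a$ tends to zero, those on $L$ in arm $\infty$ were on $L$ from the start, and they too stay in place. Half of the population is directly affected.

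## 6 Conclusion

For monotone scalar mediators, Proposition 3.1 and Corollary 3.1 give sharp bounds and sharp implications without any support restriction. For monotone mediators of any dimension, Proposition 4.1 describes all violations that a test can detect.

We have not obtained an exact population criterion for vector mediators with infinitely many arms. Example 2 shows that no criterion based on finite sets of arms can be sharp. Our results for non-binary treatments also assume monotonicity, and they do not give a sharp bound on the share of individuals with at least one direct effect anywhere in $\mathcal D$.

## Appendix A: Proofs of Results in Main Text

### Proof of Proposition 2.1

**Part 1.** The law of $X_0$ restricted to $\{X_0=X_1\}$ lies below both $P_0$ and $P_1$. Its $M$-marginal is $\kappa^\theta-\nu_{01}$, so $\kappa^\theta-\nu_{01}\le\omega_{01}$. Since $\nu_{01}\ge0$, the bound follows.

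**Part 2.** Let $\gamma=\kappa^\theta\wedge\omega_{01}$, and let $\Lambda$ have density $(d\gamma/d\omega_{01})(m)$ with respect to $P_0\wedge P_1$. Then $\Lambda\le P_d$, and its $M$-marginal is $\gamma$. Subtract from $\theta$ a copy of $\gamma$ placed on the diagonal. The remainder $\theta'$ is nonnegative, with marginals $\mu_d-\gamma$.

With probability $\gamma(\mathbb R^p)$, draw $X_0=X_1$ from $\Lambda$, normalized. Otherwise draw $(M_0,M_1)$ from $\theta'$, normalized, and draw each $Y_d$ from the conditional law of $P_d-\Lambda$ given $M_d$. Then $X_d\sim P_d$, $(M_0,M_1)\sim\theta$, and
$$\nu_{01}\le\kappa^\theta-\gamma=(\kappa^\theta-\omega_{01})_+.$$
Part 1 gives equality.

If $M_0\ne M_1$, set $Y(d,M_e)=Y_e$ for $d,e\in\{0,1\}$. If $M_0=M_1$, set $Y(d,M_0)=Y_d$. Set all remaining potential outcomes to zero. ∎

### Proof of Lemma 2.1

For $c\in C_{st}$, the event $\{M_s\le c<M_t\}$ has probability $F_s(c)-F_t(c)=0$. Applying this to a countable dense subset of $C_{st}$ shows that, almost surely, the interval $(M_s,M_t)$ misses $C_{st}$. So if $M_s<M_t$ and one of them lies in $C_{st}$, that value is isolated in $C_{st}$ from one side. There are countably many such points and none is an atom. This proves the first claim.

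At an atom,
$$\Pr(M_s=M_t=m)=\Pr(M_s\ge m,\ M_t\le m)\ge F_t(m)-F_s(m-).$$
Together these facts give $\kappa^\theta\ge\kappa_{st}$.

Under the quantile coupling, the ranks that stay at $m$ form the set $(F_s(m-),F_t(m)]$, up to endpoints. If rank $u$ stays at $m\notin\mathcal A_{st}$, then $F_s(m)=u=F_t(m)$, so $m\in C_{st}$. This gives equality. ∎

### Proof of Proposition 3.1

**Parts 1 and 2.** Part 1 follows from Proposition 2.1 and Lemma 2.1, summing over grids.

For part 2, let $M_d=F_d^{-1}(\xi)$ for all $d$, with $\xi$ uniform. Given $(M_s,M_t)$, draw $(Y_s,Y_t)$ as in Proposition 2.1 for the quantile coupling. For other $d$, generate $Y_d$ from the conditional quantile function of $Y$ given $(D,M)=(d,M_d)$ and one further independent uniform variable. Set $Y(d,m)=Y_d$.

**Part 3.** We proceed in five steps. Write $E_{st}=\mathcal A_{st}\cup C_{st}$.

**Step 1 (A compact set of laws).** Let $\mathcal Z$ be the set of laws $\Pi$ on $\mathcal X^{\mathcal D}$ with marginals $P_d$, under weak convergence of finite-dimensional distributions. For finitely many arms, the set of couplings is weakly compact. By the theorems of Tychonoff and Kolmogorov, $\mathcal Z$ is a compact Hausdorff space.

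A *rectangle* is an event $\{X_d\in B_d\text{ for all }d\in G\}$, with $G$ finite and each $B_d$ Borel. Its probability is continuous on $\mathcal Z$. Indeed, approximating each $1_{B_d}$ in $L^1(P_d)$ by continuous $[0,1]$-valued functions approximates that probability uniformly. These probabilities separate points, so by compactness they generate the topology. The probability of a countable union of rectangles is lower semicontinuous.

Let $K$ consist of those $\Pi\in\mathcal Z$ such that, for all $s<t$,
$$\Pi(M_s>M_t)=0\quad\text{and}\quad\nu_{st}(B)\le V_{st}(B)\ \text{ for all Borel }B\subseteq E_{st}. \tag{3}$$
The first condition is closed. Given it, Lemma 2.1 shows that $\nu_{st}(B)$ is the probability of
$$\{Y_s\ne Y_t\}\cap\Big(\{M_s\in B\cap C_{st}\}\cup\bigcup_{m\in B\cap\mathcal A_{st}}\{M_s=M_t=m\}\Big).$$
This is a countable union of rectangles. So (3) defines a closed set for each pair.

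Given finitely many arms, glue monotone couplings that attain $\beta$ for consecutive ones, and let the other coordinates be independent. If $M_s=M_t\in B$ and $Y_s\neq Y_t$, the same must occur at some consecutive pair between $s$ and $t$. Hence (3) holds for all pairs among these arms. By compactness, $K$ is nonempty.

**Step 2 (The relay).** Fix $s<t$ and $a<b$ with $F_t(b)<F_s(a)$. Let
$$T=\{M_s=M_t\in(a,b)\setminus\mathcal A_{st}\},\qquad H=\{M_s\le a,\ M_t>b\}.$$
We claim that $\{\Pi\in K:\Pi(T)=0\}$ is a dense $G_\delta$ in $K$. It is a $G_\delta$ because the complement of $T$ is a countable union of rectangles.

For density, take $\Pi\in K$ with $q=\Pi(T)>0$. Note that $\Pi(H)\ge F_s(a)-F_t(b)>0$. Fix a finite set $G$ of arms and a finite Borel partition of $\mathcal X$. Call the resulting rectangles over $G$ *cells*. It suffices to find $\Pi'\in K$ with $\Pi'(T)=0$ whose cell probabilities are arbitrarily close to those of $\Pi$.

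Draw a cell $Q$ with probability $\Pi(Q\mid T)$, and then $n$ independent paths from $\Pi(\cdot\mid T\cap Q)$. Their mediator values at $s$ have atomless laws, so they are distinct. Label the paths $X^1,\dots,X^n$ so that these values are $m_1<\dots<m_n$. Independently draw $X^0$ from $\Pi(\cdot\mid H)$. Set $k(d)=\#\{i:m_i<M^0_d\}$, and define for $i=0,\dots,n$
$$\widetilde X^i_d=\begin{cases}X^i_d&\text{if }k(d)<i,\\ X^0_d&\text{if }k(d)=i,\\ X^{i+1}_d&\text{if }k(d)>i.\end{cases}\tag{4}$$
At each $d$, this permutes the $n+1$ original states.

The following statements hold almost surely for any fixed finite set of arms. The function $k$ is nondecreasing, equals $0$ for $d\le s$, and equals $n$ for $d\ge t$. Also, $M^0_d$ differs from every $m_i$, by independence and the absence of atoms. Put $m_0=-\infty$ and $m_{n+1}=\infty$. In the three cases of (4), $\widetilde M^i_d$ then lies in
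$$(-\infty,m_i],\qquad(m_i,m_{i+1}),\qquad[m_{i+1},\infty),$$
respectively. The first inclusion uses $d<t$, and the last uses $d>s$.

Consequently, between any two arms $r<r'$, a new path either follows one original path at both arms or has a strictly increasing mediator. Each original path is followed by at most one new path. So the new paths are monotone, and the number of affected always-takers in any set $B$ does not increase. Between $s$ and $t$, every new path changes case, so none lies in $T$.

For $n\ge q/\Pi(H)$, define
$$\Pi'=\Pi-\Pi|_T-\frac qn\,\Pi(\cdot\mid H)+\frac qn\sum_{i=0}^n\operatorname{law}(\widetilde X^i).$$
This is nonnegative because $T$ and $H$ are disjoint. The mass removed is exactly $\frac qn\sum_{i=0}^n\operatorname{law}(X^i)$. Hence $\Pi'\in K$ and $\Pi'(T)=0$.

If $i\notin\{0,n\}\cup k(G)$, both $X^i$ and $\widetilde X^i$ lie in $Q$. Each cell probability therefore changes by at most $(|G|+2)q/n$. Letting $n$ grow proves the claim.

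**Step 3 (Removing all unwanted ties).** Choose a countable dense $\mathcal D_0\subseteq\mathcal D$ that contains:

- every point of $\mathcal D$ that is not a limit of points of $\mathcal D$ from both sides;
- every discontinuity of the monotone function $d\mapsto\int\arctan\,d\mu_d$.

Any $d\notin\mathcal D_0$ is a limit of points of $\mathcal D_0$ from both sides. Under any law in $K$, $M_r\to M_d$ almost surely along monotone sequences $r\to d$. In particular, $\mu_r\to\mu_d$ weakly.

By Baire's theorem, some $\Pi\in K$ has $\Pi(T)=0$ for all $s<t$ in $\mathcal D_0$ and all rational $a<b$ with $F_t(b)<F_s(a)$. If $m\notin E_{st}$, then $F_s$ and $F_t$ are continuous at $m$ and $F_t(m)<F_s(m)$. So $m$ lies in one of these intervals $(a,b)$. Hence
$$\Pi(M_s=M_t\notin E_{st})=0 \tag{5}$$
for $s<t$ in $\mathcal D_0$.

For general $s<t$, take $s_j\downarrow s$ and $t_j\uparrow t$ in $\mathcal D_0$ with $s_j<t_j$, using a constant sequence for an endpoint in $\mathcal D_0$. On $\{M_s=M_t=m\notin E_{st}\}$, monotonicity and (5) give $m\in E_{s_jt_j}$ for all $j$, almost surely. But
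$$F_{s_j}(m)-F_{t_j}(m)\to F_s(m)-F_t(m)>0,$$
so $m$ lies in the countable set $\bigcup_j\mathcal A_{s_jt_j}$. Since $m$ is not an atom of $\mu_s$, this has probability zero. Thus (5) holds for all pairs.

By (3) and (5), $\nu_{st}(B)\le V_{st}(B)$ for all $s<t$ and $B$. Concatenating grids gives $V_{sr}+V_{rt}\le V_{st}$, and therefore $N_{st}\le V_{st}$ under $\Pi$.

**Step 4 (A measurable version).** For each rational $a<b$, add to $\mathcal D_0$ a countable subset of $\mathcal D\cap(a,b)$ that minimizes the probability that $X$ is constant on it. The union of a minimizing sequence is such a set. Let $\Gamma_{ab}$ be the event that $X$ is constant on $\mathcal D_0\cap(a,b)$. Further countable additions to $\mathcal D_0$ change $\Gamma_{ab}$ only by a null set.

For rational $a$ and $b$, consider the random variables $\sup\{b':\Gamma_{ab'}\text{ occurs}\}$ and $\inf\{a':\Gamma_{a'b}\text{ occurs}\}$, taken over rational $b'>a$ and $a'<b$. Add to $\mathcal D_0$ all their atoms that lie in $\mathcal D$. There are countably many.

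For $d\notin\mathcal D_0$, let $\Gamma_d=\bigcup_{a<d<b}\Gamma_{ab}$. For $d\in\mathcal D_0$, let $\Gamma_d$ be the sure event. For each $d\notin\mathcal D_0$, almost surely:

- (a) On $\Gamma_d$, $X_d$ equals the constant value of $X$ at nearby points of $\mathcal D_0$. This follows from minimality.
- (b) Off $\Gamma_d$, $X$ is not constant on the points of $\mathcal D_0$ in any one-sided neighborhood of $d$. Otherwise $d$ would equal one of the random variables above, and $d$ is not one of their atoms.

Discard a null set so that $M$ is nondecreasing on $\mathcal D_0$. Put $\widehat M_d=\sup\{M_r:r\in\mathcal D_0,\ r\le d\}$, which equals $M_d$ almost surely by Step 3. For $d\in\mathcal D_0$ let $\widehat Y_d=Y_d$. For other $d$, on $\Gamma_d$, let $\widehat Y_d$ be the constant outcome in (a). These definitions are jointly measurable.

The residual $P_d-\Pi(\widehat X_d\in\cdot\,,\Gamma_d)$ is therefore a measurable kernel in $d$. By (a), it is the law of $X_d$ restricted to $\Gamma_d^c$. Let $\psi(d,m,u)$ be a jointly measurable conditional quantile function of $Y$ given $M=m$ under this kernel. Off $\Gamma_d$, set $\widehat Y_d=\psi(d,\widehat M_d,\xi)$, with $\xi$ an independent uniform variable. Then $\widehat X$ is jointly measurable, has monotone mediator paths, and has marginals $P_d$.

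Fix $s<t$ and $B$, and consider the event $\{M_s=M_t\in B\}\setminus(\Gamma_s\cap\Gamma_t)$. If it is null, then $\widehat\nu_{st}(B)=\nu_{st}(B)\le V_{st}(B)$. If it is not null, then by (b) the outcome changes infinitely often along $\mathcal D_0\cap(s,t)$ on this event. Monotone convergence along increasing grids gives $N_{st}(B)=\infty$ under $\Pi$, so $V_{st}(B)=\infty$.

In both cases $\widehat\nu_{st}(B)\le V_{st}(B)$, and so $\widehat N_{st}\le V_{st}$. Set $Y(d,m)=\widehat Y_d$ and draw $D$ independently. By part 1, this model has $\widehat N_{st}=V_{st}$.

**Step 5 (The sharp null).** Suppose that every $\beta_{st}$ vanishes, so that every $\widehat\nu_{st}$ does. Enumerate $\mathcal D_0$. If $\widehat M_r=m$ for some $r\in\mathcal D_0$, let $Y(m)=\widehat Y_r$ for the first such $r$. Otherwise let
$$\tau(m)=\sup\{r\in\mathcal D_0:\widehat M_r<m\},$$
and set $Y(m)=\widehat Y_{\tau(m)}$ if $\tau(m)\in\mathcal D$, and $Y(m)=0$ if not. This is jointly measurable.

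Fix $d$. If $\widehat M_d=\widehat M_r$ for some $r\in\mathcal D_0$, then $Y(\widehat M_d)=\widehat Y_d$ almost surely, because $\widehat\nu$ vanishes. If not, then $d\notin\mathcal D_0$ and $\tau(\widehat M_d)=d$, with the same conclusion. Thus $Y(d,m)=Y(m)$ defines the required model. ∎

### Proof of Proposition 4.1

The set $S=\{(x,x'):x\sqsubseteq x'\}$ is a countable union of compact sets. For compact $L\subseteq\mathcal X$, the set $L^\uparrow=\{x':x\sqsubseteq x'\text{ for some }x\in L\}$ is therefore a Borel upper set.

**Part 1.** We use the following theorem of Kellerer (1984). For Borel probability measures $P_s,P_t$ on a Polish space $\mathcal X$ and Borel $S\subseteq\mathcal X^2$,
$$\sup_\pi\pi(S)=\inf\{P_s(A)+P_t(A'):S\subseteq(A\times\mathcal X)\cup(\mathcal X\times A')\},$$
where $\pi$ ranges over couplings and $A,A'$ over Borel sets.

For any such cover and compact $L\subseteq A^c$, we have $L^\uparrow\subseteq A'$. If (2) holds, then $P_s(L)\le P_t(L^\uparrow)\le P_t(A')$. Inner regularity gives $P_s(A)+P_t(A')\ge1$. Hence $\sup_\pi\pi(S)=1$.

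First let $\mathcal D$ be finite. Glue couplings of consecutive arms that give $S$ probability close to one, and condition on all consecutive pairs lying in $S$. The conditioned chain is monotone, and its outcome is constant whenever its mediator is. It therefore defines a model satisfying the sharp null. Its marginals can be made arbitrarily close to the $P_d$ in total variation. Rejection probabilities are continuous in total variation, so the claim follows.

For general $\mathcal D$, draw $d_1,\dots,d_J$ independently from the law of $D$. Form the law that selects an index $j$ uniformly, sets $D=d_j$, and draws $X$ from $P_{d_j}$. Almost surely the finite case applies to this law, so the test rejects with probability at most $\alpha$.

In a sample of size $n$, the selected indices are distinct with probability at least $1-n^2/J$. Conditional on this, and averaging over the $d_j$, the sample is i.i.d. from $P$. So the rejection probability under $P$ is at most $\alpha+n^2/J$. Let $J\to\infty$.

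**Part 2.** By inner regularity, (2) fails for $(s,t)$ if and only if $P_s(L)>P_t(L^\uparrow)$ for some compact $L$. Give the compact sets their Hausdorff topology. The relation $x\in L^\uparrow$ is a countable union of closed relations, so $P_s(L)-P_t(L^\uparrow)$ is Borel in $(s,t,L)$.

The Jankov–von Neumann theorem states that a Borel relation between Polish spaces has a universally measurable selection on its projection, which is analytic (Kechris, 1995, Theorem 18.1). Discarding a null set, we obtain a Borel set $\mathcal B$ of pairs $s<t$ with positive probability, and a Borel choice of violating sets $L_{st}$ on it.

For two independent observations $(X,D)$ and $(X',D')$, define
$$h=1\{(D,D')\in\mathcal B\}\big(1\{X\in L_{DD'}^\uparrow\}-1\{X'\in L_{DD'}^\uparrow\}\big).$$
Its mean is positive under $P$, and by (2) it is nonpositive throughout $\mathcal H_0$. Average $h$ over $k=\lfloor n/2\rfloor$ disjoint pairs, and reject if the average exceeds $\sqrt{2\log(1/\alpha)/k}$. Hoeffding's inequality gives the level, and the law of large numbers gives consistency. ∎

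### Proof of Proposition 5.1

Let $K$ be the set of monotone couplings of $\mu_0$ and $\mu_1$. It is compact in the topology of Step 1 above.

Consider the countably many triples $\iota=(J,a,b)$, where $\emptyset\ne J\subseteq\{1,\dots,p\}$ and $a,b\in\mathbb Q^J$ satisfy $a_j<b_j$ for all $j$. Write $m=(m_J,z)$, and let $(a,b)$ denote the open box. Define
$$H_\iota=\{(m,m'):m_J\preceq a,\ b\preceq m'_J,\ z=z'\}.$$
Let $h_\iota^\theta$ be the Lebesgue density of $z$ under $\theta|_{H_\iota}$. When $J$ contains all coordinates, this is just the number $\theta(H_\iota)$.

For each $\iota$, a countable mixture of a maximizing sequence maximizes the Gaussian measure of $\{h^\theta_\iota>0\}$ over $K$. Mixing these maximizers over $\iota$ gives $\bar\theta\in K$ such that, up to null sets,
$$\{h_\iota^\theta>0\}\subseteq Z_\iota:=\{h_\iota^{\bar\theta}>0\}\qquad\text{for all }\theta\in K\text{ and all }\iota.$$
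Let $W=\bigcup_\iota(a,b)\times Z_\iota$ and $C=W^c$.

**Part 1.** Fix $\theta\in K$. Almost every pair in $H_\iota$ has $z\in Z_\iota$. For almost every pair with $m\ne m'$, taking $J=\{j:m_j<m'_j\}$, it follows that $W$ contains $(m_J,m'_J)\times\{z\}$. Let $e_J$ be the indicator vector of $J$. Then $m+ue_J$ and $m'-ue_J$ lie in $W$ for all small $u>0$.

By Fubini's theorem and the Lebesgue density theorem on lines parallel to $e_J$, the points of $C$ with either property form a Lebesgue null set. Since both marginals have densities, almost every mover starts and ends in $W$.

**Part 2.** Fix $\iota$, and let $T=\{m=m'\in(a,b)\times Z_\iota\}$. As before, $\{\theta\in K:\theta(T)=0\}$ is a $G_\delta$. By Baire's theorem, it suffices to show that it is dense.

Take $\theta\in K$. After mixing in an arbitrarily small multiple of $\bar\theta$, we may assume that $h=h^\theta_\iota$ is positive almost everywhere on $Z_\iota$. Let $q(z)$ be the density of $z$ under $\theta|_T$. Fix a finite Borel partition of $\mathbb R^p$, a coordinate $j\in J$, and an integer $n_0$. On $Z_\iota$, put $n(z)=\max\{n_0,\lceil q(z)/h(z)\rceil\}$.

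Given $z$, draw a mover $(m^0,m^{0\prime})$ from $\theta(\cdot\mid H_\iota,z)$. Independently draw a partition cell and the coordinates $m_{-j}$ from $\theta(\cdot\mid T,z)$. Given these, draw $n=n(z)$ independent stayers from their conditional law under $\theta|_T$. Their $j$th coordinates have a density, so they can be labeled as a strictly increasing chain $m^1,\dots,m^n$. The chain lies strictly between the mover's endpoints.

Replace these $n+1$ pairs by
$$(m^0,m^1),\ (m^1,m^2),\ \dots,\ (m^n,m^{0\prime}),$$
and integrate the replacement against $q(z)\,dz/n(z)$.

This removes all of $\theta|_T$ and, since $q/n\le h$, no more than $\theta|_{H_\iota}$. It preserves both marginals and adds only strictly increasing pairs. All but two of the new pairs have both endpoints in the drawn cell, as the stayers did. The probability of each product of cells therefore changes by at most $2/n_0$, which proves density.

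It follows that $\mu_0|_C$ is the smallest always-taker measure and is attained. The remaining claims follow from Proposition 2.1. ∎
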